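\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}

\numberwithin{equation}{section}

\begin{document}

\title[Kirchberg algebras via transfer operators]{Kirchberg algebras as
crossed products of commutative $C^*$-algebras via transfer operators}
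\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Without assuming the universal coefficient theorem (UCT), we determine
which stable Kirchberg algebras are reduced crossed products of commutative
$C^*$-algebras by $\N^k$, $k\geq 2$, via transfer operators. They are exactly
those which admit a real structure. One fixed action yields all of them, and
only the transfer operators vary. We also show that the UCT problem for
nuclear $C^*$-algebras is equivalent to its special case for the algebras
generated by the continuous functions on the Hilbert cube and the Koopman
isometries of two commuting measure-preserving maps. The proofs combine
Toeplitz--Pimsner algebras with second quantisation.
\end{abstract}
\maketitle

Exel \cite{E} attached a $C^*$-algebra to an endomorphism and a transfer
operator, and Larsen \cite{L} extended his construction to abelian semigroups
by means of Fowler's product systems \cite{F}. Her examples had commutative
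coefficient algebras. She observed that their crossed products did not
visibly belong to a known class, and raised the problem of identifying them.
The first one, $C(\T)\rtimes\N^*$, turned out to be Cuntz's algebra
$\mathcal{Q}_\N$ \cite{BHLR}, and further purely infinite simple examples
were found in \cite{BR}.

Here we consider the general form of this problem for Kirchberg algebras,
that is, for separable, nuclear, purely infinite simple $C^*$-algebras. Which
of them come from commuting maps of a space and their transfer operators?

Kirchberg algebras satisfying the universal coefficient theorem (UCT) of
\cite{RS} have many models built from spaces and maps, see for example
\cite{Sp, Ka2, ES, DPS}. These models come from amenable groupoids, and so
they force the UCT \cite{Tu}. More generally, a separable nuclear algebra with
a Cartan subalgebra satisfies the UCT \cite{BL}, and so does Exel's crossed
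product of a separable commutative algebra by one endomorphism
\cite[Proposition 8.8]{Ka}. Whether every Kirchberg algebra satisfies the UCT
is a long-standing open problem, and none of these constructions can reach an
algebra for which it fails.

We show that for two commuting maps the only restriction is the one imposed by
complex conjugation. Our main result, Theorem~\ref{main}, says that \emph{a
stable Kirchberg algebra is a reduced crossed product of a commutative
$C^*$-algebra by $\N^2$ via transfer operators if and only if it has a real
structure}. The space can always be taken to be $[0,\infty)\times[0,1]^\N$,
and the two maps can be fixed once and for all. The same holds for $\N^k$ with
$k>2$, and for the multiplicative semigroup $\N^*$ of Larsen's examples.

The reduced crossed product is Sehnem's covariance algebra \cite{Se1} of
Larsen's product system, which is also the $C^*$-envelope of its tensor
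algebra \cite{Se2}. It is a quotient of Larsen's crossed product. The two agree
for one endomorphism, and also when the left actions are by compact operators.
Our maps have infinite fibres, and our results concern this quotient.

Three earlier ideas enter the proof. Kumjian \cite{Ku} obtained Kirchberg
algebras in prescribed $KK$-classes as Toeplitz--Pimsner algebras with
non-commutative coefficients. The use of topological freeness for Exel's
crossed products goes back to \cite{EV}. Georgescu \cite{G} studied
$C^*$-algebras generated by field operators and second quantised contractions,
and the algebra $\cJ$ of section~\ref{gauss} is of this kind. We also mention
that Kakariadis and Paraskevas \cite{KP} recently found a product system of
Hilbert spaces over $\N^2$ whose Fock algebra is not exact. The difficulty in
our setting is that all the operators supplied by a classical system preserve
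positivity, while the algebra to be realised is arbitrary.

In section~\ref{system} we define the reduced crossed product and represent it
faithfully by Koopman operators. In section~\ref{markov} we turn a family $Q$
of Markov operators on a space $Y$ into an action of $\N^2$. Its crossed
product is $KK$-equivalent to an algebra $\cD(Q)$ generated by $Q$ and $C(Y)$,
see Proposition~\ref{kkclass}. In section~\ref{gauss} we show that $\cD(Q)$
can lie in any $E$-theory class with a real structure. Second quantisation
converts the real contractions in an algebra $D$ into Markov operators, but it
brings in all the symmetric powers of $D$. We remove the higher powers by
giving the one-particle space the energy spectrum $[0,1]\cup[2,\infty)$. This
set has the $K$-theory of a point, while its sums with itself are half-lines.
Section~\ref{applications} contains the main theorem, the reformulation of the
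UCT problem (Corollary~\ref{uct}), and a simple non-nuclear crossed product for
which the UCT fails. The UCT problem itself remains open.

\section{The dynamical system $(C_0(X),S,\alpha,L)$}\label{system}

Let $S=\N^k$ with $1\leq k\leq\infty$, where $\N^\infty\cong\N^*$ is the direct
sum. Let $\tau$ be an action of $S$ by proper continuous surjections of a
second countable locally compact Hausdorff space $X$. Put $A=C_0(X)$ and
$\alpha_s(f)=f\circ\tau_s$. Suppose that $L$ is an action of $S$ by faithful
transfer operators. Thus each $L_s:A\to A$ is a faithful positive linear map
with $L_s(\alpha_s(f)g)=fL_s(g)$. We call $(A,S,\alpha,L)$ a \emph{commutative
system}.

The fibre $M_s$ of the product system of \cite[\S2]{L} is the completion of
$A$ in the inner product $\langle f,g\rangle_s=L_s(\bar fg)$, and the product
of $f\in M_s$ and $g\in M_r$ is $f\alpha_s(g)\in M_{s+r}$. The left actions are
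injective. We regard each $M_s$ as a subspace of the Toeplitz algebra $\cT$.
This algebra carries a gauge action $\gamma$ of $\T^k$, and averaging gives a
conditional expectation $\Phi:\cT\to\cT^\gamma$. In the Fock representation on
$\bigoplus_sM_s$, an element $b\in\cT^\gamma$ acts on each $M_s$ by an operator
$b^{(s)}$.

\begin{definition}
The \emph{reduced crossed product} $A\rtimes^r_{\alpha,L}S$ is the quotient of
$\cT$ by the ideal generated by
\[
\{b\in\cT^\gamma\mid \textstyle\lim_s\Vert b^{(s)}\Vert=0\},
\]
where the limit is taken along the directed set $S$.
\end{definition}

This is the definition of the covariance algebra in \cite[\S3]{Se1}, written
out for injective left actions. If $a\in A$ acts compactly on $M_s$, the
difference between $a$ and the corresponding element of
$\overline{M_sM_s^*}$ vanishes on $M_r$ for $r\geq s$. Hence
$A\rtimes^r_{\alpha,L}S$ is a quotient of the crossed product of \cite{L}.
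Here and below, a bar over a set denotes its closed linear span.

A \emph{real structure} on a $C^*$-algebra is a conjugate-linear
$*$-automorphism whose square is the identity.

\begin{lemma}\label{real}
The reduced crossed product of a commutative system has a real structure.
\end{lemma}

\begin{proof}
The maps $\alpha_s$ and $L_s$ commute with complex conjugation. So conjugation
extends to each $M_s$, preserves products, and conjugates inner products. By
universality it defines a real structure on $\cT$. This preserves $\cT^\gamma$
and the norms $\Vert b^{(s)}\Vert$, and therefore passes to the quotient.
\end{proof}

Suppose that $\mu$ is a $\tau$-invariant Radon measure with full support, and
let $V_s\xi=\xi\circ\tau_s$ be the Koopman isometries of $L^2(\mu)$. We
identify functions with multiplication operators, and say that $\mu$
\emph{implements} $L$ if $V_s^*fV_s=L_s(f)$ for all $s$ and $f$. There is then
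a representation $\pi$ of $\cT$ which sends $f\in M_s$ to $fV_s$. We call
$\cA=\pi(\cT)$ the \emph{Koopman algebra}. An approximate unit for $A$ is one
for $\cA$, and the $V_s$ are multipliers of $\cA$.

A point $p\in X$ is \emph{aperiodic} if $s\mapsto\tau_s(p)$ is injective.

\begin{prop}\label{koopman}
Suppose that $\mu$ implements $L$ and that the aperiodic points are dense.
\begin{enumerate}
\item The representation $\pi$ induces an isomorphism
$A\rtimes^r_{\alpha,L}S\cong\cA$.
\item Suppose also that for every non-zero $f\in A_+$ and every compact
$C\subset X$ there is $s\in S$ with $L_s(f)>0$ on $C$. Then $\cA$ is purely
infinite and simple.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cT_0$ be the $*$-algebra generated by the $M_s$. We have
$M_r^*M_s\subset M_{s-r}$ for $s\geq r$. So if $b\in\cT_0$ is homogeneous of
degree $g$, then $bM_s\subset M_{s+g}$ for all large $s$, and when $g=0$ we
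have $bx=b^{(s)}x$ for $x\in M_s$. The map $x\otimes\xi\mapsto\pi(x)\xi$ is a
unitary $M_s\otimes_AL^2(\mu)\to L^2(\mu)$, and for $g=0$ and large $s$ it
intertwines $b^{(s)}\otimes1$ and $\pi(b)$. Since $A$ acts faithfully on
$L^2(\mu)$, we get by continuity
\begin{equation}\label{corenorm}
\Vert\pi(b)\Vert=\lim_s\Vert b^{(s)}\Vert\quad\text{for }b\in\cT^\gamma.
\end{equation}

We claim that for $a\in\cT_+$ and $\varepsilon>0$ there are a contraction
$z\in\cA$ and a function $f\in A_+$ such that
\begin{equation}\label{cut}
\Vert z^*\pi(a)z-f\Vert<\varepsilon\quad\text{and}\quad
\Vert f\Vert>\Vert\pi(\Phi(a))\Vert-\varepsilon.
\end{equation}
We may assume that $a\in\cT_0$, with homogeneous components $a_g$. Fix $s$
large enough for all of them. Choose $x$ in the unit ball of $M_s$ and an
aperiodic point $p$ such that the function $f_0=x^*a_0x\in A_+$ satisfies
$f_0(p)>\Vert\pi(a_0)\Vert-\varepsilon$. There is an open neighbourhood $O$ of
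$p$ with $\tau_s(O)\cap\tau_{s+g}(O)=\emptyset$ for each of the finitely many
degrees $g\neq0$ which occur. Take $h\in C_c(O)$ with $0\leq h\leq1=h(p)$. Then
$\alpha_s(h)\alpha_{s+g}(h)=0$, for if $\tau_s(q)$ and $\tau_{s+g}(q)$ were both
in $O$, then $\tau_{2s+g}(q)$ would lie in $\tau_s(O)\cap\tau_{s+g}(O)$. Since
$yh=\alpha_r(h)y$ for $y\in M_r$, we have
\[
(xh)^*a_g(xh)=x^*\alpha_s(h)\alpha_{s+g}(h)a_gx=0\quad\text{for }g\neq0.
\]
So $z=\pi(xh)$ and $f=h^2f_0$ satisfy (\ref{cut}).

By (\ref{corenorm}), $\pi$ factors through $A\rtimes^r_{\alpha,L}S$. If
$a\geq0$ and $\pi(a)=0$, then $\pi(\Phi(a))=0$ by (\ref{cut}), and so $\Phi(a)$
vanishes in $A\rtimes^r_{\alpha,L}S$ by (\ref{corenorm}). The gauge action
descends to this quotient, where averaging over it is faithful. Hence $a$
vanishes there too, which proves (1).

For (2), write $\precsim$ for Cuntz subequivalence, and let $a,b\in\cA_+$ with
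$a\neq0$. The gauge average of $a$ is non-zero by (1). So (\ref{cut}) with
small $\varepsilon$ gives a non-zero function
$f_1=(f-\varepsilon)_+\precsim a$. Given $u\in C_c(X)_+$, choose $s$ with
$L_s(f_1)>0$ on the support of $u$. Then
\[
ubu\precsim u^2\precsim L_s(f_1)=V_s^*f_1V_s\precsim f_1\precsim a.
\]
Letting $u$ run through an approximate unit gives $b\precsim a$. As
$\cA\neq\C$, this says that $\cA$ is purely infinite and simple.
\end{proof}

\section{The dynamical system of a Markov field}\label{markov}

\subsection{Preliminaries}
We shall compute $KK$-classes with the following form of results of Pimsner
and Katsura.

\begin{lemma}\label{toeplitz}
Let $B\subset B(\cH)$ be a separable $C^*$-algebra and let $v$ be an isometry.
Assume that $v^*Bv$ is contained in $B$ and contains an approximate unit for
$B$, and that $\overline{Bv\cH}=\cH$. Put $\cE=\overline{BvB}$ and
$C=C^*(B,\cE)$. Suppose that
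\begin{enumerate}
\item[(i)] there is an action of $\T$ on $C$ in which $z$ fixes $B$ and
multiplies $\cE$ by $z$, and
\item[(ii)] $B\cap\overline{\cE\cE^*}=0$.
\end{enumerate}
Then the inclusion $B\to C$ is a $KK$-equivalence, and $C$ is nuclear if and
only if $B$ is.
\end{lemma}

\begin{proof}
The space $\cE$ contains $Bv$, and is a full Hilbert bimodule over $B$ with
injective left action. By the gauge-invariant uniqueness theorem
\cite[Theorem 6.2]{Ka}, conditions (i) and (ii) say that $C$ is its Toeplitz
algebra. The conclusions are then \cite[Theorem 4.4]{Pi} and
\cite[Theorem 7.2]{Ka}.
\end{proof}

From now on $\Lambda$ is either $[0,\infty)$ or $[0,1]$, and $Y$ is a Hilbert
cube. Let $\nu$ be a non-atomic probability measure on $Y$ with full support.

\begin{definition}\label{field}
A \emph{Markov field} is a family $Q=(Q_r)_{r\in\Lambda}$ of bounded
self-adjoint operators on $L^2(\nu)$ such that, for some $0<\delta<1$,
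\begin{enumerate}
\item[(M1)] $Q_r1=1$, $Q_r$ preserves $C(Y)$, and $r\mapsto Q_r$ is continuous
for the operator norms of both $C(Y)$ and $L^2(\nu)$;
\item[(M2)] $Q_rf\geq\delta\int f\,d\nu$ for all $f\in C(Y)_+$;
\item[(M3)] $\langle Q_r\xi,\xi\rangle\geq\delta\Vert\xi\Vert^2$ for all
$\xi\in L^2(\nu)$.
\end{enumerate}
We denote by $\cD(Q)$ the $C^*$-subalgebra of $C_0(\Lambda,B(L^2(\nu)))$
generated by the elements $f$ and $fQ$ with $f\in C_0(\Lambda\times Y)$.
\end{definition}

Each $Q_r$ is given by transition probabilities $Q_r(y,\cdot)$ of full support.
By (M2), $Q_r$ is the sum of $\delta$ times integration and $1-\delta$ times a
symmetric Markov operator. Hence, for bounded Borel functions $\eta$,
\begin{equation}\label{gap}
\Vert Q_r^n\eta\Vert_\infty\leq(1-\delta)^n\Vert\eta\Vert_\infty
\quad\text{if }\textstyle\int\eta\,d\nu=0.
\end{equation}
Let $\PP_r$ be the law on $\Omega=Y^\N$ of the stationary Markov chain with
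transition operator $Q_r$ and initial distribution $\nu$. This chain is
reversible. We write $\sigma$ for the left shift on any space of sequences.

\subsection{The construction of the system associated with $Q$}
For $r\in\Lambda$ let $I(r)=\Lambda\cap[r-1,r+1]$, and put
\[
\Theta=\{t\in\Lambda^\N\mid t_{i+1}\in I(t_i)\text{ for all }i\geq0\}.
\]
Parametrising each $I(t_i)$ affinely by $[0,1]$ gives a homeomorphism
$\Theta\cong\Lambda\times[0,1]^\N$ with first coordinate $t_0$. Let $\theta$ be
the measure on $\Theta$ under which $t_0$ has distribution $|I(r)|\,dr$ and
$t_{i+1}$ is chosen uniformly in $I(t_i)$. The pair $(t_0,t_1)$ is distributed
by Lebesgue measure on a symmetric strip. So $\theta$ is $\sigma$-invariant,
and given $\sigma t$ the point $t_0$ is uniform in $I(t_1)$.

We define
\[
X_\Lambda=\Theta\times Y\times\Omega\times\Omega\times\cdots
\cong\Lambda\times[0,1]^\N,
\]
and two proper continuous surjections of $X=X_\Lambda$ by
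\begin{align*}
T(t,y,\omega_1,\omega_2,\dots)&=(\sigma t,\omega_1(0),\omega_2,\omega_3,\dots),\\
R(t,y,\omega_1,\omega_2,\dots)&=(t,y,\sigma\omega_1,\sigma\omega_2,\dots).
\end{align*}
Both $TRT$ and $TTR$ send this point to
$(\sigma^2t,\omega_2(1),\sigma\omega_3,\sigma\omega_4,\dots)$. Hence
\[
\tau_{(1,0)}=T\quad\text{and}\quad\tau_{(0,1)}=TR
\]
define an action of $\N^2$. Neither $X$ nor $\tau$ depends on $\nu$ or $Q$.
These enter only through the measure
\[
d\mu=d\theta(t)\,d\nu(y)\prod_{i\geq1}d\PP_{t_i}(\omega_i),
\]
which has full support and is invariant under $T$ and $R$. Let $V$ and $W$ be
the Koopman isometries of $T$ and $R$. Then $V_{(1,0)}=V$ and $V_{(0,1)}=WV$.

\begin{prop}\label{simple}
The formula $L_s(f)=V_s^*fV_s$ defines a commutative system
$(A,\N^2,\alpha,L)$. Its reduced crossed product is isomorphic to the Koopman
algebra $\cA$, and is purely infinite and simple.
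\end{prop}

\begin{proof}
The $T$-preimages of $(t,y,\omega_1,\omega_2,\dots)$ are the points
\[
((r,t_0,t_1,\dots),y',\omega_0,\omega_1,\dots)\quad\text{with }
r\in I(t_0)\text{ and }\omega_0(0)=y.
\]
Under the conditional measure of $\mu$ on this fibre, $r$, $y'$ and $\omega_0$
are independent, $r$ is uniform, $y'$ has law $\nu$, and $\omega_0$ is the
$Q_{t_0}$-chain started at $y$. The $R$-preimages are obtained by putting a
point $y_i\in Y$ in front of each $\omega_i$. By reversibility, the $y_i$ are
conditionally independent with laws $Q_{t_i}(\omega_i(0),\cdot)$.

These conditional measures are weak$^*$ continuous in the base point, as one
sees from (M1) by integrating products of functions of single coordinates. They
have full support in their fibres by (M2). The operators $V^*$ and $W^*$ are
integration against them. Thus $f\mapsto V^*fV$ and $f\mapsto W^*fW$ are
faithful transfer operators on $A$, and so are their composites $L_s$. The
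$L_s$ form an action because the $V_s$ do.

The first path of $\tau_{(m,n)}(t,y,\omega_1,\dots)$ begins with
$\omega_{m+n+1}(n)$. So a point is aperiodic if all its coordinates
$\omega_i(j)$ are distinct, and such points are dense. Finally, let $O$ be a
non-empty open set which restricts only $t_0,\dots,t_m$, $y$ and
$\omega_1,\dots,\omega_m$. Every point of a given bounded subset of $\Lambda$
can be reached from $t_m$ in $n-m$ steps of length at most $1$ once $n$ is
large. Hence $T^n(O)$ contains any given compact set for large $n$. If
$f\geq0$ is strictly positive on $O$, then $L_{(n,0)}(f)>0$ on $T^n(O)$. Now
Proposition~\ref{koopman} applies.
\end{proof}

\subsection{The $KK$-class of the crossed product}

\begin{prop}\label{kkclass}
The algebra $\cA$ is $KK$-equivalent to $\cD(Q)$, and it is nuclear if and only
if $\cD(Q)$ is.
\end{prop}

\begin{proof}
Write $X=Z\times Y$ with $Z=\Theta\times\Omega\times\Omega\times\cdots$. We let
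$Q$ and the elements of $\cD(Q)$ act on $L^2(\mu)=L^2(Z)\otimes L^2(\nu)$ in the
variable $y$, with parameter $r=t_0$. They commute with $W$ and $W^*$. The
description of $V^*$ in the previous proof gives
\[
(V^*WV\xi)(t,y,\omega_1,\omega_2,\dots)
=\int\xi(t,y',\sigma\omega_1,\sigma\omega_2,\dots)\,Q_{t_0}(y,dy'),
\]
that is,
\begin{equation}\label{key}
V_{(1,0)}^*V_{(0,1)}=QW.
\end{equation}
By (M3), $Q$ is the absolute value of this operator and is invertible. So $Q$
and $W$ are both multipliers of $\cA$. The gauge automorphism
$\gamma_{(z_1,z_2)}$ fixes $Q$, multiplies $V$ by $z_1$, and multiplies $W$ by
$\bar z_1z_2$. We consider the inclusions
\[
\cB_0=C^*(A,AQ)\ \subset\ \cB=C^*(\cB_0,\cB_0W)\ \subset\ \cA=C^*(\cB,\cB V).
\]
The algebra $\cB_0=\overline{C_0(Z)\cD(Q)}$ is isomorphic to
$\cD(Q)\otimes C([0,1]^\N)$, and so is homotopy equivalent to $\cD(Q)$. It
therefore suffices to apply Lemma~\ref{toeplitz} to $(\cB_0,W)$ and to
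$(\cB,V)$. The conditions on approximate units and density hold because both
algebras contain $A$. The actions $\gamma_{(1,z)}$ and $\gamma_{(z,z)}$ give
(i). In each case it remains to check that $v^*Bv\subset B$ and that (ii)
holds. Fix a Borel function $\eta:Y\to\{1,-1\}$ with $\int\eta\,d\nu=0$.

\emph{Step 1: the pair $(\cB_0,W)$.} We have $W^*\cB_0W\subset\cB_0$, since $W$
commutes with $\cD(Q)$ and $W^*AW\subset A$. The unitaries
$u_n=\prod_{i=n+1}^{2n}\eta(\omega_i(0))$ commute with $\cB_0$. If $\xi$ depends
only on $t,y,\omega_1,\dots,\omega_n$, then
\[
W^*(u_n\xi)=(W^*\xi)\prod_{i=n+1}^{2n}(Q_{t_i}\eta)(\omega_i(0)).
\]
By (\ref{gap}), $W^*u_n\to0$ strongly. So $xu_n\to0$ strongly for every
$x\in\overline{\cE\cE^*}$. If also $x\in\cB_0$, then
$\Vert x\xi\Vert=\Vert xu_n\xi\Vert\to0$ for all $\xi$. This proves (ii).

\emph{Step 2: $V^*\cB V\subset\cB$.} Since $W\cB_0\subset\cB_0W$, the algebra
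$\cB$ is the closed span of the elements
\begin{equation}\label{span}
x=g\,d\,\phi_1\phi\,W^aW^{*b}\,\psi_1\psi.
\end{equation}
Here $g\in C_0(\Theta)$, $d\in\cD(Q)$, $\phi$ and $\psi$ are continuous
functions of $(\omega_2,\omega_3,\dots)$, and $\phi_1$ and $\psi_1$ are
\emph{monomials} in $\omega_1$, that is, finite products
$\prod_jf_j(\omega_1(j))$ with $f_j\in C(Y)$.

Let $U_r$ be the Koopman isometry of $\sigma$ on $L^2(\PP_r)$, and define
$\iota_r:L^2(\nu)\to L^2(\PP_r)$ by $(\iota_r\xi)(\omega)=\xi(\omega(0))$.
Decompose $L^2(\mu)$ as a direct integral over $\Theta$, with fibres
\[
L^2(\nu)\otimes L^2(\PP_{t_1})\otimes
L^2(\textstyle\prod_{i\geq2}\PP_{t_i}).
\]
Then $(V\xi)_t=1\otimes(\iota_{t_1}\otimes\operatorname{id})\xi_{\sigma t}$,
where $1$ is the constant function, and $x$ acts on each fibre as an elementary
tensor. It follows that
\[
V^*xV=g'\,c\,\phi'W^aW^{*b}\psi',
\]
where $\phi'$ and $\psi'$ are $\phi$ and $\psi$ evaluated at
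$(\omega_1,\omega_2,\dots)$, and
\begin{align*}
g'(t)&=\frac1{|I(t_0)|}\int_{I(t_0)}g(r,t_0,t_1,\dots)\,
\langle d(r)1,1\rangle\,dr,\\
c(r)&=(U_r^{*a}\bar\phi_1\iota_r)^*(U_r^{*b}\psi_1\iota_r)\in B(L^2(\nu)).
\end{align*}
The function $g'$ is in $C_0(\Theta)$. Write
$\psi_1(\omega)=\prod_{j\leq m}f_j(\omega(j))$ with $m\geq b$. Reversibility and
induction on $b$ give
\[
U_r^{*b}\psi_1\iota_r=\psi_2\,\iota_r\,Q_rf_{b-1}\cdots Q_rf_1Q_rf_0,
\quad\text{where }\psi_2(\omega)=\prod_{j=b}^mf_j(\omega(j-b)).
\]
Moreover, for a monomial $\chi=\prod_{j\leq l}h_j(\omega(j))$ the operator
$\iota_r^*\chi\iota_r$ is multiplication by the function
$h_0Q_r(h_1Q_r(\cdots Q_r(h_l)))$, which is bounded and continuous on
$\Lambda\times Y$. So $c$ is a product of copies of $Q$ and of bounded
continuous functions on $\Lambda\times Y$. Thus $g'c\in\cB_0$ and
$V^*xV\in\cB$.

\emph{Step 3: condition (ii) for $(\cB,V)$.} This time let
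$u_n=\eta(\omega_1(n))$. These self-adjoint unitaries commute with $\cB_0$ and
satisfy $Wu_n=u_{n+1}W$. For $x$ as in (\ref{span}) we therefore have
\begin{equation}\label{commute}
xu_n=u_{n+a-b}\,x\quad\text{for }n\geq b.
\end{equation}
Suppose that $\xi$ depends on $\omega_1$ only through
$\omega_1(0),\dots,\omega_1(m)$. For $n\geq m$ the Markov property gives
\[
V^*(u_n\xi)=V^*\bigl((Q_{t_1}^{n-m}\eta)(\omega_1(m))\,\xi\bigr).
\]
So $V^*u_n\to0$ strongly by (\ref{gap}). By (\ref{commute}), $wu_n\to0$
strongly for every $w\in\overline{\cE\cE^*}$, where now
$\cE=\overline{\cB V\cB}$.

The $C^*$-algebra $\cB\cap\overline{\cE\cE^*}$ is invariant under
$\gamma_{(1,z)}$. If it is non-zero, it contains a non-zero fixed element $w$.
Such an element is a limit of sums of terms (\ref{span}) with $a=b$, so
$\Vert wu_n-u_nw\Vert\to0$. Then
$\Vert w\xi\Vert=\lim\Vert wu_n\xi\Vert=0$ for all $\xi$, a contradiction.
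\end{proof}

\section{The algebra $\cD(Q)$ of a Gaussian Markov field}\label{gauss}

We write $\sim_E$ for equivalence in $E$-theory, and use the following facts
about separable $C^*$-algebras, see \cite[\S25]{Bl} and \cite{GHT}.
Equivalence in $KK$ implies equivalence in $E$, and the converse holds for
nuclear algebras. If $I$ is an ideal in $B$, then $I\sim_E0$ implies
$B\sim_EB/I$, and $B/I\sim_E0$ implies $B\sim_EI$. If the extension splits,
then $B\sim_EI\oplus B/I$. Finally, by Milnor's $\varprojlim^1$ sequence, an
inductive limit of a sequence of algebras equivalent to $0$ is equivalent
to $0$.

\begin{prop}\label{realise}
Let $D$ be a separable $C^*$-algebra with a real structure. There are a measure
$\nu$ and a Markov field $Q$ such that
\[
\cD(Q)\sim_E\begin{cases}C_0(\R)\otimes D&\text{if }\Lambda=[0,\infty),\\
\C^3\oplus(C_0(\R)\otimes D)&\text{if }\Lambda=[0,1],\end{cases}
\]
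and such that $\cD(Q)$ is nuclear if and only if $D$ is.
\end{prop}

The proof is given at the end of the section, after three lemmas.

\subsection{An algebra on Fock space}
Let $\rho$ be the real structure and $D_\R$ its set of fixed points. Adding to
a faithful representation $\pi_0$ the conjugate of $\pi_0\circ\rho$, we may
assume that $D$ acts on a non-zero separable Hilbert space $\cH_0$ with a
conjugation which implements $\rho$. Put
\[
\Delta=[0,1]\cup[2,\infty)\quad\text{and}\quad\cH=L^2(\Delta)\otimes\cH_0.
\]
Then $\cH$ has a conjugation, with space of fixed vectors $\cH_\R$. An operator
is \emph{real} if it preserves $\cH_\R$. Let $H$ be multiplication by the
variable on $L^2(\Delta)$, and let
\[
\Sigma=\{e^{-mH}\otimes d\mid m=1,2,\dots,\ d\in D_\R,\ \Vert d\Vert<1\}.
\]
This is a separable $*$-semigroup of real operators of norm less than $1$.

Let $\cF=\bigoplus_{n\geq0}\cF_n$ be the symmetric Fock space of $\cH$. We write
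$\Pi_n$ for the projection onto $\cF_n$, and $a^*(\xi)$ and $a(\xi)$ for the
creation and annihilation operators. A contraction $G$ on $\cH$ has second
quantisation $\Gamma(G)=\bigoplus_nG^{\otimes n}$. The map $\Gamma$ is norm
continuous on the open unit ball. Put $G_n=\Gamma(G)\Pi_n$ and $G_{-1}=0$. On
vectors with finitely many particles we have
\begin{equation}\label{ccr}
\begin{gathered}
a(\zeta)a^*(\xi)=a^*(\xi)a(\zeta)+\langle\xi,\zeta\rangle,\qquad
G_nG'_m=\delta_{nm}(GG')_n,\\
G_na^*(\xi)=a^*(G\xi)G_{n-1},\qquad a(\xi)G_n=G_{n-1}a(G^*\xi).
\end{gathered}
\end{equation}
An \emph{elementary operator of order $n$} is one of the bounded operators
\[
a^*(\xi_1)\cdots a^*(\xi_i)\,G_n\,a(\zeta_1)\cdots a(\zeta_j)
\qquad(G\in\Sigma,\ i,j\geq0).
\]
Let $\cJ_n$ be the closed span of those of order at most $n$, let $\cJ_{-1}=0$,
and let $\cJ$ be the closure of $\bigcup_n\cJ_n$. By (\ref{ccr}), a product of
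elementary operators of orders $m$ and $n$ is a linear combination of
elementary operators of order at most $\min(m,n)$. So $\cJ$ is a separable
$C^*$-algebra, and the $\cJ_n$ are ideals in it. Note that $\cJ_0=\cK(\cF)$.

\begin{lemma}\label{layers}
We have $\cJ/\cJ_0\sim_ED$, and $\cJ$ is nuclear if and only if $D$ is.
\end{lemma}

\begin{proof}
For $n\geq1$ let $\cC_n$ be the closed span of $\{G_n\mid G\in\Sigma\}$, which
is a $C^*$-subalgebra of $\cJ_n$. The projection $\Pi_n$ is a multiplier of
$\cJ_n$, and the corner which it determines in $\cJ_n/\cJ_{n-1}$ is the image
of $\cC_n$. This corner is full, because
$a^*(\xi_1)\cdots a^*(\xi_i)\cC_n\subset\cJ_n$ and each $G_n$ is a product of
three elements of $\cC_n$.

We claim that $\cC_n\cap\cJ_{n-1}=0$. The unitaries $e^{ilH}\otimes1$ commute
with $\Sigma$, and they tend weakly to $0$ as $l\to\infty$ by the
Riemann--Lebesgue lemma. So $u_l=(e^{ilH}\otimes1)_n$ commutes with $\cC_n$,
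and $a(\zeta)u_l\to0$ strongly for every $\zeta$. An elementary operator of
order less than $n$ either vanishes on $\cF_n$ or ends with an annihilation
operator. Hence $xu_l\to0$ strongly for $x\in\cJ_{n-1}$. If also $x\in\cC_n$,
then $\Vert x\xi\Vert=\Vert xu_l\xi\Vert\to0$, which proves the claim. Thus
$\cC_n$ is a full corner in $\cJ_n/\cJ_{n-1}$.

Restriction to $\{\lambda_1<\dots<\lambda_n\}\subset\Delta^n$ identifies $\cF_n$
with the space of square-integrable $\cH_0^{\otimes n}$-valued functions on this
set. For $G=e^{-mH}\otimes d$, the operator $G_n$ becomes
$e^{-m(\lambda_1+\dots+\lambda_n)}\otimes d^{\otimes n}$. The essential range of
$\lambda_1+\dots+\lambda_n$ is the $n$-fold sum $\Delta_n=\Delta+\dots+\Delta$.
By the Stone--Weierstrass theorem and polarisation,
\[
\cC_n\cong C_0(\Delta_n)\otimes D_n,
\]
where $D_n$ is the fixed-point algebra of the symmetric group in the minimal
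tensor power $D^{\otimes n}$.

For $n\geq2$ we have $\Delta_n=[0,\infty)$, so $\cC_n$ is contractible. By
induction $\cJ_n/\cJ_1\sim_E0$ for all $n\geq1$, and hence $\cJ/\cJ_1\sim_E0$.
Therefore
\[
\cJ/\cJ_0\sim_E\cJ_1/\cJ_0\sim_EC_0(\Delta)\otimes D\sim_ED.
\]
If $D$ is nuclear, then so is each $D_n$, being the range of a conditional
expectation on $D^{\otimes n}$. Then each $\cJ_n$ is nuclear, and so is $\cJ$.
Conversely, nuclearity passes from $\cJ$ to $\cC_1$ and to its quotient $D$.
\end{proof}

\subsection{Gaussian coordinates}
We recall some facts from \cite{J}. The space $\cF$ is the $L^2$-space of a
centred Gaussian process $(\varphi(\xi))_{\xi\in\cH_\R}$ with covariance
$\langle\xi,\zeta\rangle$. The projection $\Pi_0$ is integration, and
multiplication by $\varphi(\xi)$ is $a^*(\xi)+a(\xi)$. Polynomials in the
$\varphi(\xi)$ are dense in $L^4$. For a real contraction $G$ and a bounded
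Borel function $f$ on $\R^n$, Mehler's formula says that
\begin{multline}\label{mehler}
\Gamma(G)f(\varphi(\xi_1),\dots,\varphi(\xi_n))\\
=\int_{\R^n}f(\varphi(G\xi_1)+v_1,\dots,\varphi(G\xi_n)+v_n)\,d\kappa(v),
\end{multline}
where $\kappa$ is the centred Gaussian measure with covariance
$\langle(1-G^*G)\xi_i,\xi_j\rangle$. In particular $\Gamma(G)$ is a Markov
operator. Hypercontractivity gives $\Vert\xi\Vert_4\leq3^{p/2}\Vert\xi\Vert_2$
for $\xi\in\cF_p$. So if $x\in B(\cF)$ has range in $\cF_p$, then
\begin{equation}\label{hyper}
\Vert fx\Vert\leq3^{p/2}\Vert f\Vert_4\Vert x\Vert\quad\text{for }f\in L^4.
\end{equation}

\begin{lemma}\label{generate}
Let $C$ be a unital $C^*$-subalgebra of $L^\infty$ which is dense in $L^4$.
\begin{enumerate}
\item We have $C\cJ\subset\cJ$ and $C\cap\cJ=0$.
\item If $G\in\Sigma$, $F$ is compact and $\Vert G+F\Vert<1$, then
$\Gamma(G+F)\in\cJ$.
\item If a $C^*$-subalgebra $\cJ'$ of $\cJ$ contains $\Gamma(\Sigma)$ and
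satisfies $C\cJ'\subset\cJ'$, then $\cJ'=\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be elementary. By (\ref{ccr}), $fx\in\cJ$ for every polynomial $f$, and
by (\ref{hyper}) the same holds for every $f\in L^4$. The estimate
(\ref{hyper}) also shows that for $x\in\cJ$ the norm $\Vert1_Ox\Vert$ tends to
$0$ with the measure of the set $O$. No non-zero multiplication operator on a
non-atomic space has this property. This proves (1).

For (2), the series $\Gamma(G+F)=\sum_n(G+F)_n$ converges in norm. If $F$ has
finite rank, expanding $(G+F)^{\otimes n}$ and compressing to $\cF_n$ writes
$(G+F)_n$ as a linear combination of elementary operators. By continuity
$(G+F)_n\in\cJ$ for all compact $F$.

For (3), differentiating $\Gamma(rG)=\sum_nr^nG_n$ at $r=0$ shows that
$G_n\in\cJ'$ for all $G\in\Sigma$ and $n\geq0$. Suppose that
$\cJ_{n-1}\subset\cJ'$, and let $\xi_1,\dots,\xi_i\in\cH_\R$. The Wick product
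$f$ of $\varphi(\xi_1),\dots,\varphi(\xi_i)$ is a polynomial. It acts as
$a^*(\xi_1)\cdots a^*(\xi_i)$ plus terms which end with an annihilation
operator. So (\ref{ccr}) gives
\[
fG_n-a^*(\xi_1)\cdots a^*(\xi_i)G_n\in\cJ_{n-1}.
\]
Approximating $f$ in $L^4$ by elements of $C$ and using (\ref{hyper}), we see
that $fG_n\in\cJ'$. Thus $\cJ'$ contains $a^*(\xi_1)\cdots a^*(\xi_i)\cC_n$,
where $\cC_0=\C\Pi_0$. By linearity this holds for all $\xi_j\in\cH$.
Multiplying such elements by adjoints of such elements gives
$\cJ_n\subset\cJ'$.
\end{proof}

We need to choose $C$ with contractible spectrum, and invariant under enough of
the Markov operators. A compact perturbation makes this possible.

\begin{lemma}\label{coordinates}
There are real operators $G^{(1)},G^{(2)},\dots$ of norm less than $1$, and a
countably infinite, linearly independent set $\Xi\subset\cH_\R$ with dense
span, such that
\begin{enumerate}
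\item each $G^{(l)}$ is a compact perturbation of an element of $\Sigma$;
\item the norm closure of $\{G^{(l)}\mid l\geq1\}$ contains $\Sigma$;
\item each $G^{(l)}$ and each $G^{(l)*}$ maps $\Xi$ into itself.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(K_l)$ be a sequence in $\Sigma$ which lists each element of a countable
dense subset infinitely often. Let $\mathcal P$ be the product over $l$ of the
closed balls of radius $\min(1/l,(1-\Vert K_l\Vert)/2)$ in the real compact
operators. It is completely metrisable, and for every $F=(F_l)\in\mathcal P$
the operators $G^{(l)}=K_l+F_l$ satisfy (1) and (2).

Fix an orthonormal basis $(e_j)$ of $\cH_\R$. For a word $w$, possibly empty, in
letters $x_l$ and $x_l^*$, let $w(K+F)$ be the result of substituting $K_l+F_l$
for $x_l$. It suffices to find $F\in\mathcal P$ for which the family of all
vectors $w(K+F)e_j$ is linearly independent, since these vectors then form the
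set $\Xi$. The Gram determinant of a finite subfamily is a continuous
polynomial in finitely many $F_l$. If it is not identically zero, it is
non-zero on a dense open subset of $\mathcal P$. By Baire's theorem it is
enough to show that none of these polynomials vanishes identically.

Fix a finite subfamily, and choose $n$ which bounds its word lengths and all
its indices $l$ and $j$. Choose orthonormal vectors $e_{w,j}\in\cH_\R$, indexed
by $j\leq n$ and the words of length at most $n$ in $x_1,x_1^*,\dots,x_n,x_n^*$,
with $e_{\emptyset,j}=e_j$. For a letter $x$, let $\ell_x$ be the finite-rank
partial isometry which sends $e_{w,j}$ to $e_{xw,j}$ when $w$ has length less
than $n$. Put $F_l=\ell_{x_l}+\ell_{x_l^*}^*$. Then $w(F)e_j$ is $e_{w,j}$ plus
a combination of vectors indexed by shorter words. So the vectors $w(F)e_j$ in
our subfamily are linearly independent. Their Gram determinant is the leading
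coefficient in $\lambda$ of the Gram determinant of the vectors
$w(K+\lambda F)e_j$. Hence the latter is not identically zero.
\end{proof}

Let $Y_1=[-\infty,\infty]^\Xi$, and let $\nu_1$ be the law of
$(\varphi(\xi))_{\xi\in\Xi}$. Since $\Xi$ is linearly independent, $\nu_1$ has
full support. Since $\Xi$ has dense span, $L^2(\nu_1)=\cF$. Translation by
$\R^n$ extends continuously to $[-\infty,\infty]^n$. So (\ref{mehler}) and
Lemma~\ref{coordinates}(3) show that $\Gamma(G^{(l)})$ and its adjoint preserve
the continuous functions of finitely many coordinates, and hence preserve
$C(Y_1)$.

\begin{proof}[Proof of Proposition~\ref{realise}]
We identify the Hilbert cube $Y$ with $Y_1\times[0,1]$, and let $\nu$ be the
product of $\nu_1$ and Lebesgue measure. Write $\cK=\cK(L^2[0,1])$, and let
$e\in\cK$ be the projection onto the constants. Choose non-zero continuous
functions $\chi_0,\chi_1,\ldots:[0,1]\to[0,1]$ with pairwise disjoint supports.
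Put $N_l=\Gamma(G^{(l)})-\Pi_0$ and $\beta(r)=\max(0,r(1-r))$, and define
\begin{align*}
N&=\sum_{l\geq1}2^{-l}\bigl(N_l\otimes\chi_{2l}e\chi_{2l-1}
+N_l^*\otimes\chi_{2l-1}e\chi_{2l}\bigr),\\
Q_r&=\tfrac12+\tfrac14(1+\Pi_0)\otimes e+\tfrac1{16}\beta(r)N.
\end{align*}
The series converges in the operator norms of $C(Y)$ and $L^2(\nu)$. The
operator $N$ is self-adjoint, $\Vert N\Vert\leq2$ on $L^2(\nu)$, and $N1=0$.
Since the $\Gamma(G^{(l)})$ and their adjoints are Markov operators,
$Nf\geq-2\int f\,d\nu$ for $f\geq0$. As $\Pi_0\otimes e$ is integration against
$\nu$, it follows that $Q$ is a Markov field with $\delta=1/8$.

Let $\cD_0=C(Y)+(C(Y_1)+\cJ_0)\otimes\cK$. We claim that
\begin{equation}\label{structure}
\cD(Q)=C_0(\Lambda,\cD_0)+C_0((0,1),\cJ\otimes\cK).
\end{equation}
By Lemma~\ref{generate}(1) and (2), the right-hand side is a $C^*$-algebra which
contains the generators of $\cD(Q)$. Conversely, let $\cM$ be the $C^*$-algebra
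of bounded continuous functions $m:\Lambda\to B(L^2(\nu))$ with
$C_0(\Lambda)m\subset\cD(Q)$. It contains $C(Y)$ and $Q$. Since $N\chi_0=0$, it
contains
\[
(4Q-2)\chi_0^2(4Q-2)=\Vert\chi_0\Vert_2^2\,(1+\Pi_0)^2\otimes e.
\]
By functional calculus it contains $1\otimes e$ and $\Pi_0\otimes e$, hence all
of $\cD_0$, and hence $\beta N$. Now
\[
\chi_{2l}\beta N=2^{-l}\beta\,N_l\otimes\chi_{2l}^2e\chi_{2l-1},
\]
and $1\otimes\cK\subset\cM$. So
$C_0(0,1)\otimes\Gamma(G^{(l)})\otimes\cK\subset\cD(Q)$ for all $l$. The
elements $x\in\cJ$ with $C_0(0,1)\otimes x\otimes\cK\subset\cD(Q)$ form a
$C^*$-algebra which is stable under multiplication by $C(Y_1)$. It contains
$\Gamma(\Sigma)$ by Lemma~\ref{coordinates}(2). By Lemma~\ref{generate}(3) it
is $\cJ$, and (\ref{structure}) follows.

Next we check that
\begin{equation}\label{intersection}
\cD_0\cap(\cJ\otimes\cK)=\cJ_0\otimes\cK.
\end{equation}
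Let $u_n$ be multiplication by $e^{2\pi ins}$ in the variable $s\in[0,1]$. Then
$u_n$ commutes with $C(Y)$, and $xu_n\to0$ strongly for $x\in B(\cF)\otimes\cK$.
So $C(Y)\cap(B(\cF)\otimes\cK)=0$. An element of the left-hand side of
(\ref{intersection}) therefore lies in $(C(Y_1)+\cJ_0)\otimes\cK$. Its matrix
entries lie in $(C(Y_1)+\cJ_0)\cap\cJ$, which is $\cJ_0$ by
Lemma~\ref{generate}(1).

By (\ref{structure}) and (\ref{intersection}), $\cD(Q)$ has a chain of ideals
with successive quotients
\begin{gather*}
C_0(\Lambda,\cJ_0\otimes\cK),\qquad C_0((0,1),(\cJ/\cJ_0)\otimes\cK),\\
C_0(\Lambda,\cD_0/(\cJ_0\otimes\cK)).
\end{gather*}
The algebra $\cD_0$ is built from $\cJ_0\otimes\cK$, $C(Y_1)\otimes\cK$ and
$C(Y)$ by two split extensions. So it is nuclear and $\cD_0\sim_E\C^3$. The
assertion about nuclearity now follows from Lemma~\ref{layers}.

If $\Lambda=[0,\infty)$, the first and third quotients are contractible, and
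Lemma~\ref{layers} gives $\cD(Q)\sim_EC_0(\R)\otimes D$. If $\Lambda=[0,1]$,
evaluation at $1$ is a split surjection $\cD(Q)\to\cD_0$. Its kernel has the
same chain of ideals with $[0,1)$ in place of $\Lambda$, and so is
$E$-equivalent to $C_0(\R)\otimes D$.
\end{proof}

\section{Applications and examples}\label{applications}

For $2\leq k\leq\infty$ we now fix an action of $\N^k$ on
$\Lambda\times[0,1]^\N$. For $k=2$ it is the action $\tau$ of
section~\ref{markov}. For $k>2$ it is the product of $\tau$ with $k-2$ copies
of the shift on $[0,1]^\N$, one for each further generator. We write $\alpha$
for the induced action on functions.

\begin{prop}\label{general}
Let $2\leq k\leq\infty$, and let $D$ be a separable $C^*$-algebra with a real
structure. There is an action $L$ by faithful transfer operators for $\alpha$,
implemented by an invariant measure, such that
\[
\cA=C_0(\Lambda\times[0,1]^\N)\rtimes^r_{\alpha,L}\N^k
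\]
coincides with the Koopman algebra and has the following properties.
\begin{enumerate}
\item It is separable, purely infinite and simple, and it is nuclear if and
only if $D$ is.
\item If $\Lambda=[0,\infty)$, it is stable and $\cA\sim_ED$.
\item If $\Lambda=[0,1]$, it is unital and $\cA\sim_E\C^3\oplus D$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=2$, apply Proposition~\ref{realise} to $C_0(\R)\otimes D$, and then use
Propositions~\ref{simple} and~\ref{kkclass} and Bott periodicity.

The shift on $[0,1]^\N$ with product Lebesgue measure satisfies all the
hypotheses of Proposition~\ref{koopman}. Lemma~\ref{toeplitz} applies to
$C([0,1]^\N)$ and the Koopman isometry of the shift. Indeed, (ii) follows as in
Step 1 of Proposition~\ref{kkclass}, using $u_n(x)=e^{2\pi inx_0}$. So the
Koopman algebra of the shift is a unital Kirchberg algebra for which the unital
inclusion of $\C$ is a $KK$-equivalence. It is therefore $\cO_\infty$
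\cite{Ph}. For $k>2$ we use the product measure. Aperiodic points are still
dense, so Proposition~\ref{koopman}(1) applies. The Koopman algebra is the one
for $k=2$ tensored with $\cO_\infty^{\otimes(k-2)}\cong\cO_\infty$, and this
preserves (1) and the $KK$-class.

Finally, $\cA$ is unital exactly when $\Lambda$ is compact. A non-unital
separable purely infinite simple algebra is stable by Zhang's dichotomy
\cite[Proposition 4.1.3]{R}.
\end{proof}

\subsection{The range of the construction}

\begin{theo}\label{main}
Let $B$ be a stable Kirchberg algebra, not assumed to satisfy the UCT, and let
$2\leq k\leq\infty$. The following are equivalent.
\begin{enumerate}
\item For the fixed action $\alpha$ there is an action $L$ by faithful
transfer operators such that
\[
B\cong C_0([0,\infty)\times[0,1]^\N)\rtimes^r_{\alpha,L}\N^k.
\]
\item $B$ is isomorphic to the reduced crossed product of some commutative
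system.
\item $B$ has a real structure.
\item $B$ is $KK$-equivalent to a separable nuclear $C^*$-algebra with a real
structure.
\end{enumerate}
\end{theo}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial, and
(2)$\Rightarrow$(3) is Lemma~\ref{real}. Suppose that $B$ is $KK$-equivalent to
an algebra $D$ as in (4). Proposition~\ref{general} gives $L$ for which the
crossed product in (1) is a stable Kirchberg algebra $E$-equivalent to $B$. As
both algebras are nuclear, they are $KK$-equivalent. By the Kirchberg--Phillips
theorem \cite[Theorem 4.2.1]{Ph}, $KK$-equivalent stable Kirchberg algebras are
isomorphic.
\end{proof}

A separable algebra satisfies the UCT exactly when it is $KK$-equivalent to a
commutative one \cite[Theorem 23.10.5]{Bl}. So every stable Kirchberg algebra
with the UCT satisfies (4), and all of these arise from the single action
$\alpha$. The existence of real structures on Kirchberg algebras with the UCT
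is due to \cite{BRS}.

\subsection{The universal coefficient theorem}

\begin{cor}\label{uct}
There are two commuting continuous surjections $T_1$ and $T_2$ of the Hilbert
cube $X$ for which the following statements are equivalent.
\begin{enumerate}
\item Every separable nuclear $C^*$-algebra satisfies the UCT.
\item Let $\mu$ be a probability measure on $X$ with full support which is
invariant under $T_1$ and $T_2$, and let $V_i\xi=\xi\circ T_i$. If
\[
C^*(C(X),V_1,V_2)\subset B(L^2(\mu))
\]
is a Kirchberg algebra, then it satisfies the UCT.
\end{enumerate}
\end{cor}

\begin{proof}
Take $T_1=T$ and $T_2=TR$, with $\Lambda=[0,1]$. Only (2)$\Rightarrow$(1) needs
proof. Let $B$ be separable and nuclear, and let $\bar B$ be its conjugate
algebra. The flip is a real structure on $D=B\oplus\bar B$. By
Proposition~\ref{general}, some Kirchberg algebra as in (2) is $KK$-equivalent
to $\C^3\oplus B\oplus\bar B$. The UCT is invariant under $KK$-equivalence and
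passes to direct summands.
\end{proof}

\begin{example}
Without nuclearity the UCT does fail for these crossed products. Let $D$ be the
reduced $C^*$-algebra of a cocompact lattice in $\mathrm{Sp}(2,1)$. It is exact,
and conjugation of coefficients is a real structure on it. Skandalis \cite{Sk}
showed that $D\otimes_{\max}D\to D\otimes_{\min}D$ is not an isomorphism on
$K$-theory. The functors $K_*(\,\cdot\otimes_{\max}D)$ and
$K_*(\,\cdot\otimes_{\min}D)$ are stable, half-exact and homotopy invariant. So
they factor through $E$-theory, as does the natural map between them. This map
is an isomorphism on commutative algebras, and hence $D$ is not $E$-equivalent
to one. Proposition~\ref{general}(2) therefore gives a purely infinite simple
crossed product $C_0(X)\rtimes^r_{\alpha,L}\N^2$ which does not satisfy the
UCT.
\end{example}

\begin{remark}
Theorem~\ref{main} settles which Kirchberg algebras arise up to stable
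isomorphism. We do not know whether every unital Kirchberg algebra with a real
structure is itself isomorphic to $C(X)\rtimes^r_{\alpha,L}\N^2$ for a compact
space $X$. In the compact case our construction leaves the summand $\C^3$ of
Proposition~\ref{general}(3).
\end{remark}

\end{document}
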